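\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}

\title{A Short Proof of a Rigidity Criterion for Calabi--Yau Families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sun, Yu and Zuo showed that a family of polarized Calabi--Yau manifolds over a curve is rigid if it has a degeneration with smooth total space, trivial relative canonical bundle, and isolated singularities whose summed mixed Hodge spectrum is concentrated. We give a shorter proof, which does not decompose the variation of Hodge structures into irreducible, isotypic or tensor factors. It rests on two observations: the spectral condition forces every flat endomorphism to preserve the top Hodge line, and a deformation changes the Hodge grading operator only by a flat endomorphism. The infinitesimal version of the criterion follows as well.
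\end{abstract}

\subjclass[2020]{14D07, 14J32, 32S35}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper concerns the question of whether a family of Calabi--Yau manifolds over an algebraic curve can be deformed while the curve stays fixed. The question comes from the Shafarevich conjecture, and for Calabi--Yau manifolds the answer depends on the family. Sun, Yu and Zuo \cite{SYZ} found a sufficient condition for rigidity which can be read off from one singular fiber. Our aim is to give a simpler proof of their theorem in its full generality.

\subsection*{The rigidity criterion}
Let $f\colon\calX\to S$ be a smooth family of polarized Calabi--Yau manifolds of dimension $n\geq1$ over a smooth connected quasiprojective curve. A \textbf{deformation} of $f$ is a smooth family of polarized Calabi--Yau manifolds $g\colon\calZ\to S\times B$ which restricts to $f$ over $S\times\{b_0\}$, where $(B,b_0)$ is a pointed irreducible quasiprojective variety. We call $f$ \textbf{rigid} if every deformation is isotrivial in the $B$ direction, that is, if the isomorphism class of the polarized fiber $Z_{s,b}$ does not depend on $b$.

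\begin{assumption}\label{assum}
The smooth compactification $\overline S$ has a point $0\notin S$, and a small disk $\Delta$ around it, such that the family over $\Delta^*=\Delta\setminus\{0\}$ extends to a flat projective morphism $f\colon\calX_\Delta\to\Delta$ for which
\begin{enumerate}
\item $\calX_\Delta$ is smooth;
\item $\omega_{\calX_\Delta/\Delta}$ is trivial;
\item the singular locus of $X_0=f^{-1}(0)$ is a nonempty finite set $\{p_1,\dots,p_r\}$.
\end{enumerate}
\end{assumption}

\begin{thm}[{\cite[Theorem~1.2]{SYZ}}]\label{main}
If Assumption~\ref{assum} holds and the summed mixed Hodge spectrum of $X_0$ is concentrated, then $f\colon\calX\to S$ is rigid.
\end{thm}

Concentration is recalled in Definition~\ref{def:conc}. It holds, for instance, when each $p_i$ is an ordinary double point or a cusp \cite[Example~2.3]{SYZ}.

\subsection*{Previous works}
Parshin \cite{Par68} and Arakelov \cite{Ara71} proved the rigidity of non-isotrivial families of curves of genus at least two. Faltings \cite{Fal83}, for abelian varieties, and Peters \cite{Pet90}, for general variations of Hodge structures (VHS), related deformations of a family to flat endomorphisms of type $(-1,1)$. For Calabi--Yau manifolds, Liu--Todorov--Yau--Zuo \cite{LTYZ05} and Zhang \cite{Zha04} obtained rigidity from maximal unipotent monodromy, and Zhang also treated Lefschetz pencils. Nonrigid examples are due to Viehweg and Zuo \cite{VZ05}.

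There are two proofs of Theorem~\ref{main} in \cite{SYZ}, and both begin with the semisimplicity of the monodromy representation. The first selects an irreducible complex VHS on $S\times B$, writes it as an exterior tensor product by a theorem of Deligne \cite{Del87}, and passes to the limiting mixed Hodge structures (MHS) of the factors. The second selects an isotypic component on $S$, shows that its endomorphism algebra acts faithfully on a space of vanishing cycles, and concludes with Peters' theorem and a variation of endomorphism algebras over $B$.

\subsection*{Methods}
We work throughout with the whole local system $\VV=R^nf_*\CC$. The theorem follows from two statements.
\begin{enumerate}
\item[(A)] \emph{Every flat endomorphism of $\VV$ preserves the line bundle $\VV^{n,0}$.} If a flat endomorphism $A$ lowers the Hodge degree, then its adjoint $A^*$ raises it. Concentration then makes $A^*A$ nilpotent modulo the invariants of the local monodromy. The top form $\Omega$ is an eigenvector of $A^*A$ and is not invariant. Hence $A^*A\Omega=0$, and so $A\Omega=0$.
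\item[(B)] \emph{The grading operators of two polarizable VHS on $\VV$ differ by a flat endomorphism.} This is a one-line consequence of the theorem of the fixed part.
\end{enumerate}
By (A) and (B), a deformation cannot move the line $\VV^{n,0}$, and local Torelli gives rigidity.

The argument needs no semisimplicity theorem, no tensor decomposition, no complex VHS or limits of such, no Deligne splitting, and no deformation theory of period maps. No new tool replaces them, since the theorem of the fixed part already underlies both proofs in \cite{SYZ}.

The two local inputs, the invariant cycle theorem and the theorem of Brieskorn and Sebastiani, are the same as in \cite{SYZ}. The idea of using them here, and that of letting flat endomorphisms act modulo the local invariants, are due to that paper. Statement (B) is an elementary form of Deligne's uniqueness statement for Hodge structures on a local system \cite[1.13]{Del87}, and its proof is modeled on Schmid's rigidity theorem \cite[(7.24)]{Sch73}. What we add is the use of $A^*A$ to prove (A), and the deduction of rigidity from (A) and (B).

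\subsection*{Organization of the Paper}
Section~\ref{sec2} turns concentration into a nilpotence statement, and Section~\ref{sec3} shows that the top form is not monodromy invariant. Section~\ref{sec4} proves (A), (B) and Theorem~\ref{main}. The remaining sections are not needed for the proof. Section~\ref{sec5} derives the infinitesimal version, and Section~\ref{sec6} treats maximal unipotent monodromy by the same argument.

\subsection*{Notations and Conventions}
A Calabi--Yau manifold is a connected smooth complex projective variety with trivial canonical bundle, and a polarization is the cohomology class of an ample line bundle. We write $\VV^{p,q}$ for the Hodge bundles of $\VV=R^nf_*\CC$; thus $\VV^{n,0}$ has rank one. The Lefschetz decomposition provides a flat Hermitian form $h$ on $\VV$ for which the $\VV^{p,q}$ are mutually orthogonal, and which is definite on each of them.

A \emph{flat endomorphism} is an endomorphism of the local system $\VV$ over $S$. It has \emph{degree} $k$ if it maps each $\VV^{p,q}$ to $\VV^{p+k,q-k}$. If $A$ is flat of degree $k$, then its $h$-adjoint $A^*$ is flat of degree $-k$.

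In Sections~\ref{sec2}--\ref{sec5} the hypotheses of Theorem~\ref{main} are in force.

\section{Vanishing cycles and concentrated spectrum}\label{sec2}

Let $t=e^{2\pi\sqrt{-1}z}$ be a coordinate on $\Delta^*$, and let $H$ be the space of multivalued flat sections of $\VV$ on $\Delta^*$. Each value of $z$ identifies $H$ with $\rH^n(X_t,\CC)$, and so defines a Hodge filtration $F_z$ on $H$. Let $T$ be the monodromy, $H^T$ its space of invariants, and $N$ the logarithm of its unipotent part. The limiting MHS on $H$ \cite{Sch73} consists of the weight filtration $W$ of $N$, centered at $n$, and the filtration
\begin{equation}\label{eq:lim}
F=\lim_{\operatorname{Im}z\to\infty}e^{-zN}F_z .
\end{equation}
The semisimple part of $T$ is an automorphism of this MHS.

Let $M_i\subset X_t$ be the Milnor fiber at $p_i$. Put $H_\Sigma=\bigoplus_i\rH^n(M_i,\CC)$, with Steenbrink's MHS, and let $\nu\colon H\to H_\Sigma$ be the restriction map.

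\begin{thm}[Vanishing and invariant cycles]\label{thm:van}
The map $\nu$ is a $T$-equivariant morphism of MHS, and $\ker\nu=H^T$.
\end{thm}

The first assertion, and the equality of $\ker\nu$ with the image of $\rH^n(X_0,\CC)$, are part of Steenbrink's vanishing cycle sequence \cite{Ste77}. Since $\calX_\Delta$ is smooth, that image is $H^T$ by the local invariant cycle theorem; see \cite{GN90} and \cite[\S5]{KL21}.

A subscript $\lambda\in[0,1)$ will denote the generalized eigenspace of $T$ for the eigenvalue $e^{2\pi\sqrt{-1}\lambda}$.

\begin{defn}[{\cite[Definitions~2.1 and~2.2]{SYZ}}]\label{def:conc}
The summed mixed Hodge spectrum of $X_0$ assigns to the pair $(\lambda+p,w)$ the multiplicity
\[
m_{\lambda+p,w}=\dim\Gr_F^p\Gr^W_w(H_\Sigma)_\lambda .
\]
It is \textbf{concentrated} if, for fixed $\lambda$ and $w$, at most one integer $p$ has $m_{\lambda+p,w}\neq0$.
\end{defn}

Concentration enters the proof only through the next lemma.

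\begin{lem}\label{lem:nil}
Let $A$ and $R$ be flat endomorphisms, with $R$ of positive degree. Then $RA$ acts nilpotently on $I=H/H^T$.
\end{lem}

\begin{proof}
Both operators commute with $T$. So they preserve $H^T$, the generalized eigenspaces and $W$, and they act on each space $G=\Gr^W_wI_\lambda$. For all $p$ we have $RF_z^p\subset F_z^{p+1}$, and $R$ commutes with $e^{-zN}$. Hence $RF^p\subset F^{p+1}$ by \eqref{eq:lim}.

By Theorem~\ref{thm:van}, $\nu$ embeds $I$ in $H_\Sigma$ as a mixed Hodge substructure, so $\dim\Gr_F^pG\leq m_{\lambda+p,w}$. By concentration there is an integer $p$ with $F^pG=G$ and $F^{p+1}G=0$. Thus $R$, and with it $RA$, is zero on every $G$. It follows that $RA$ is nilpotent on $I$.
\end{proof}

\section{Monodromy action on the top form}\label{sec3}

By Assumption~\ref{assum}(2), there is a nowhere vanishing holomorphic $(n+1)$-form $\eta$ on $\calX_\Delta$. For $t\neq0$, its residue $\Omega_t=(\eta/df)|_{X_t}$ spans $\rH^{n,0}(X_t)$. We use the following classical result.

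\begin{thm}[Brieskorn, Sebastiani]\label{thm:BS}
Let $\varphi\colon(\CC^{n+1},0)\to(\CC,0)$ be a holomorphic germ with an isolated critical point, where $n\geq 1$, and let $\omega$ be a germ of holomorphic $(n+1)$-form. If $\omega/d\varphi$ is exact on the Milnor fiber over every small $t\neq0$, then $\omega=d\varphi\wedge d\beta$ for some germ of holomorphic $(n-1)$-form $\beta$.
\end{thm}

Indeed, by \cite{Bri70} the hypothesis means that $\omega$ is a torsion element of the $\CC\{t\}$-module $\Omega^{n+1}/d\varphi\wedge d\Omega^{n-1}$, and by \cite{Seb70} this module has no torsion; see also \cite{Mal74}.

\begin{lem}\label{lem:move}
The open set $U=\{t\in\Delta^*\mid T[\Omega_t]\neq[\Omega_t]\}$ is nonempty.
\end{lem}

\begin{proof}
Otherwise Theorem~\ref{thm:van} gives $\nu[\Omega_t]=0$ for all small $t\neq0$. Then $\eta=df\wedge d\beta$ near $p_1$ by Theorem~\ref{thm:BS}. This is impossible, because $df$ vanishes at $p_1$ and $\eta$ does not.
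\end{proof}

\section{Flat endomorphisms and the Hodge grading}\label{sec4}

The global input is the theorem of the fixed part.

\begin{thm}[{\cite[(7.22)]{Sch73}}]\label{thm:fixed}
For a polarizable $\ZZ$-VHS on $S$, the Hodge components of a global flat section of its complexification are flat.
\end{thm}

\begin{prop}\label{prop:line}
Every flat endomorphism $A$ of $\VV$ preserves $\VV^{n,0}$.
\end{prop}

\begin{proof}
By Theorem~\ref{thm:fixed} applied to $\End(\VV)$, we may assume that $A$ has a degree $k$. The claim is clear if $k\geq0$. Let $k<0$, so that $A^*$ has positive degree.

The operator $A^*A$ has degree zero, so $[\Omega_t]$ is an eigenvector of it. For $t\in U$, this eigenvector has nonzero image in $H/H^T$, where $A^*A$ is nilpotent by Lemma~\ref{lem:nil}. The eigenvalue is therefore zero, and
\[
h(A[\Omega_t],A[\Omega_t])=h(A^*A[\Omega_t],[\Omega_t])=0 .
\]
Since $A[\Omega_t]$ lies in $\VV^{n+k,-k}_t$, where $h$ is definite, we get $A[\Omega_t]=0$. Thus the holomorphic map $A|_{\VV^{n,0}}$ vanishes over $U$. By Lemma~\ref{lem:move} and the identity theorem, it vanishes over all of $S$.
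\end{proof}

The \emph{grading operator} of a VHS is $Y=\sum_p p\,\pi_p$, where $\pi_p$ is the projection to the Hodge component of type $(p,n-p)$.

\begin{lem}\label{lem:grading}
If $Y$ and $Y'$ are the grading operators of two polarizable $\ZZ$-VHS of weight $n$ on the local system $\VV$, then $Y'-Y$ is flat.
\end{lem}

\begin{proof}
The identity is a flat section of the variation $\Hom((\VV,Y),(\VV,Y'))$. Its Hodge components $P_k=\sum_p\pi'_{p+k}\pi_p$ are flat by Theorem~\ref{thm:fixed}, and
\[
\sum_k kP_k=\sum_{p,q}(q-p)\,\pi'_q\pi_p=Y'-Y. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $g\colon\calZ\to S\times B$ be a deformation of $f$. Any point of $B$ lies on an irreducible curve through $b_0$. Pulling back to the normalization of such a curve, we may assume that $B$ is a smooth connected curve.

Let $\gamma\colon[0,1]\to B$ be a path starting at $b_0$. Parallel transport along $\gamma$ identifies the restriction of $R^ng_*\CC$ to $S\times\{\gamma(u)\}$ with $\VV$. We obtain polarizable $\ZZ$-VHS on $\VV$ whose grading operators $Y_u$ depend continuously on $u$. By Lemma~\ref{lem:grading} and Proposition~\ref{prop:line}, the operator
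\[
Y_u=Y_0+(Y_u-Y_0)
\]
preserves the line $\VV^{n,0}_s$ for every $s\in S$. Its eigenvalue on that line is an integer, is continuous in $u$, and equals $n$ at $u=0$. So it equals $n$ for all $u$. This means that parallel transport carries $\VV^{n,0}_s$ to $\rH^{n,0}(Z_{s,\gamma(u)})$. Hence the line bundle $\rH^{n,0}(Z_{s,b})$ is flat along $\{s\}\times B$.

It remains to apply local Torelli. Fix $s$, let $\Omega$ be a local frame of this line bundle, and let $\kappa\in\rH^1(Z_{s,b},T_{Z_{s,b}})$ be the Kodaira--Spencer class of a tangent vector $v$ to $B$. By Griffiths' formula \cite[Chapter~10]{Voi02}, the contraction $\kappa\lrcorner\,\Omega$ is the $(n-1,1)$-component of $\nabla_v\Omega$, which is zero. Contraction with $\Omega$ is an isomorphism $T_{Z_{s,b}}\cong\Omega^{n-1}_{Z_{s,b}}$. Therefore $\kappa=0$, and $h^1(T_{Z_{s,b}})=h^{n-1,1}$ is independent of $b$. A family with constant $h^1(T)$ and identically vanishing Kodaira--Spencer map is locally trivial \cite[Chapter~4]{Kod86}. Local trivializations over $\{s\}\times B$ preserve the polarization, since it is a flat class. As $B$ is connected, the polarized manifolds $Z_{s,b}$, $b\in B$, are all isomorphic.
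\end{proof}

\section{The infinitesimal version}\label{sec5}

Following \cite[\S5]{SYZ}, let $\WW_0$ be the isotypic component of the primitive part of $\VV$ that contains $\VV^{n,0}$. Semisimplicity is needed to define $\WW_0$, and this section is the only place where we use it. Theorem~5.1 of \cite{SYZ} states that $E_0=\End_{\pi_1(S)}(\WW_0)$ has no component of type $(-1,1)$. Proposition~\ref{prop:line} gives this in the following form.

\begin{cor}
The local system $\WW_0$ is irreducible, and $E_0=\CC\cdot\mathrm{id}$. In particular $E_0^{-1,1}=0$.
\end{cor}

\begin{proof}
Write $\WW_0=\mathbb L^{\oplus m}$ with $\mathbb L$ irreducible, so that $E_0$ is the algebra of $m\times m$ matrices. Since $\WW_0$ is a direct summand of $\VV$, the elements of $E_0$ extend to flat endomorphisms of $\VV$. By Proposition~\ref{prop:line}, the line $\VV^{n,0}_s$ is then a one-dimensional $E_0$-module. This forces $m=1$.
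\end{proof}

\section{Relation to the criterion by maximal unipotent monodromy}\label{sec6}

The same argument recovers the criterion of \cite{LTYZ05,Zha04}. Drop Assumption~\ref{assum}, and suppose instead that $N^n\neq0$ at some boundary point. In Lemma~\ref{lem:nil} and Proposition~\ref{prop:line}, replace $H^T$ by $K=\ker N^n=W_{2n-1}$, which is again preserved by all flat endomorphisms.

The quotient $H/K=\Gr^W_{2n}H$ is nonzero and of type $(n,n)$. So every flat endomorphism of positive degree acts on it by zero, which gives Lemma~\ref{lem:nil}. Moreover $F^n\not\subset K$, and $K$ is stable under $e^{zN}$. By \eqref{eq:lim} we get $F_z^n\not\subset K$ for $\operatorname{Im}z\gg0$, which replaces Lemma~\ref{lem:move}. The proofs of Section~\ref{sec4} now apply unchanged, and $f$ is rigid.

\end{document}
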